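\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Nevanlinna functions for $q$-Lommel polynomials\\
from a Wronskian identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent \v{S}tampach and \v{S}\v{t}ov\'\i\v{c}ek computed the four
Nevanlinna functions of the indeterminate moment problem for the $q$-Lommel
polynomials. We give a short proof of their theorem. The four functions are
shown to be the initial values of two explicit solutions of the three-term
recurrence. No generating function is used, and the exceptional value of the
parameter is covered by the same computation as all the others.
\end{abstract}

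\vskip\baselineskip\noindent\emph{Keywords}: $q$-Lommel polynomials,
Nevanlinna parametrization, indeterminate moment problem, Wronskian

\vskip0.5\baselineskip\noindent\emph{2020 Mathematics Subject
Classification}: 42C05, 33D45, 44A60

\section{Introduction}

Lommel polynomials arise when the recurrence for Bessel functions is iterated.
The same procedure, applied to the Hahn-Exton $q$-Bessel function
$J_{\nu}(z;q)$, produces the $q$-Lommel polynomials of Koelink and Swarttouw
\cite{KS}. In the notation of \cite{KVA} they are given by
\[
h_{n+1,\nu}(w;q)=\big(w^{-1}+w(1-q^{\nu+n})\big)h_{n,\nu}(w;q)
-h_{n-1,\nu}(w;q),
\]
with $h_{-1,\nu}=0$ and $h_{0,\nu}=1$. Koelink and Van Assche \cite{KVA}
studied their orthogonality in $w$, and Koelink \cite{Koelink} their
orthogonality in $q^{\nu}$. He showed that the moment problem in the variable
$q^{\nu}$ is indeterminate exactly when $a=w^{-2}$ lies in $(q,q^{-1})$.

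For such $a$, the measures of orthogonality are parametrized by means of four
entire functions $A$, $B$, $C$, $D$. These were found by \v{S}tampach and
\v{S}\v{t}ov\'\i\v{c}ek \cite[Theorem~3]{SS}. Their proof first establishes a
generating function for the polynomials. Each of the four defining series is
then written in terms of two values of that function, and the resulting
${}_2\phi_2$ series are reduced to ${}_1\phi_1$ series. This works for
$a\neq1$. To reach $a=1$ they apply a theorem of Berg and Valent \cite{BV} on
the continuous dependence of the Nevanlinna functions on parameters.

The aim of this note is to prove the same theorem without any of these steps.
The defining series telescope to limits of Wronskians, in which one argument
solves the recurrence at the point $0$ and the other solves it at the point
$z$. Changing the first argument by $O(q^{n})$ does not affect the limit, and
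a change of this size turns it into an explicit solution at $z$. The Wronskian
is then constant, so it can be read off from the initial conditions. One line,
equation (\ref{eq:main}) below, gives all four functions for all
$a\in(q,q^{-1})$.

The ingredients are known. The Wronskian form of the partial sums of $A$, $B$,
$C$, $D$ is classical \cite{Akhiezer}, \cite[Proposition~5.24]{Schmudgen}. The
two ${}_1\phi_1$ solutions from which we start are, up to normalization, the
solutions $J_{\nu+n}$ and $j_{\nu+n}$ of \cite[Proposition~3.1]{KVA}. Closest
to our argument is another paper of \v{S}tampach and \v{S}\v{t}ov\'\i\v{c}ek
\cite{SS2}. It describes the self-adjoint extensions of the same Jacobi matrix
by Wronskians at infinity, discarding remainders $o(q^{n})$ as we do, and it
finds their characteristic equations. Asymptotic data of solutions are also
used by Yafaev \cite[Section~3]{Yafaev} to express the Nevanlinna formula for
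a different class of Jacobi matrices. What we add is the identification of
$A$, $B$, $C$, $D$ with the initial values of the solutions (\ref{eq:UV}), and
the proof that results from it.

Throughout, $0<q<1$ and $q<a<q^{-1}$. The notation for basic hypergeometric
series is that of \cite{GR}, and $\mathbb{Z}_{+}=\{0,1,2,\ldots\}$.

\section{The Nevanlinna functions}

\subsection{The difference equation}

Put $\alpha_{n}=a^{1/2}q^{-n-1/2}$ and $\beta_{n}=(a+1)q^{-n}$. By a
\emph{solution at} $z\in\mathbb{C}$ we mean a sequence $v=(v_{n})_{n\geq-1}$
such that
\begin{equation}
\alpha_{n-1}v_{n-1}+\beta_{n}v_{n}+\alpha_{n}v_{n+1}=zv_{n},
\quad n\in\mathbb{Z}_{+}.
\label{eq:rec}
\end{equation}
The orthonormal $q$-Lommel polynomials and the polynomials of the second kind
form the solutions $P(z)$ and $Q(z)$ with
\begin{equation}
P_{-1}(z)=0,\quad P_{0}(z)=1,\qquad
Q_{-1}(z)=-1/\alpha_{-1},\quad Q_{0}(z)=0.
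\label{eq:init}
\end{equation}
Thus $Q_{1}(z)=\sqrt{q/a}$, and the normalization agrees with that of
\cite{SS}. With
\[
\sigma=-\sqrt{q/a}
\]
one has $\alpha_{n}\sigma=-q^{-n}$ and $\alpha_{n-1}/\sigma=-aq^{-n}$. Hence
the substitution $v_{n}=\sigma^{n}y_{n}$ turns (\ref{eq:rec}) into
\begin{equation}
y_{n+1}+ay_{n-1}=(1+a-q^{n}z)\,y_{n}.
\label{eq:rec_y}
\end{equation}

The Wronskian of two sequences is
$W_{n}(u,v)=\alpha_{n}(u_{n}v_{n+1}-u_{n+1}v_{n})$. If $u$ is a solution at
$x$ and $v$ is a solution at $z$, then multiplying the equation for $v$ by
$u_{n}$, the equation for $u$ by $v_{n}$, and subtracting gives Green's
identity
\begin{equation}
W_{n}(u,v)-W_{n-1}(u,v)=(z-x)\,u_{n}v_{n},\quad n\in\mathbb{Z}_{+}.
\label{eq:green}
\end{equation}
In particular, the Wronskian is constant when $x=z$. Since
$\alpha_{n}=O(q^{-n})$, it is also clear that, for arbitrary sequences,
\begin{equation}
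u_{n}=O(q^{n})\ \text{ and }\ v_{n}\to0
\quad\Longrightarrow\quad W_{n}(u,v)\to0.
\label{eq:small}
\end{equation}

\subsection{Two explicit solutions}

The series
\[
{}_{1}\phi_{1}(0;p;q,z)=\sum_{k=0}^{\infty}
\frac{(-1)^{k}q^{k(k-1)/2}}{(q;q)_{k}(p;q)_{k}}\,z^{k}
\]
converges locally uniformly for $|p|<1$, $z\in\mathbb{C}$, so its sum is
holomorphic in $(p,z)$. Following \cite{SS} we write
\[
\varphi_{a}(z)={}_{1}\phi_{1}(0;qa;q,z),\quad
\psi_{a}(z)=\varphi_{1/a}(z/a),\quad
\chi_{1}(z)=\frac{\partial}{\partial p}\,{}_{1}\phi_{1}(0;p;q,z)\Big|_{p=q}.
\]
In order to treat all values of $a$ together, we also put
\begin{equation}
\theta_{a}(z)=\frac{\varphi_{a}(z)-\psi_{a}(z)}{1-a}\ \ \text{for }a\neq1,
\qquad
\theta_{1}(z)=-2q\chi_{1}(z)-z\varphi_{1}'(z).
\label{eq:theta}
\end{equation}
At $a=1$ the chain rule gives $\partial_{a}\varphi_{a}=q\chi_{1}$ and
$\partial_{a}\psi_{a}=-q\chi_{1}-z\varphi_{1}'$. Therefore $\theta_{a}(z)$ is
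continuous in $a$. Both $\varphi_{a}$ and $\theta_{a}$ are entire in $z$, with
$\varphi_{a}(0)=1$ and $\theta_{a}(0)=0$.

Let $[n]=(1-a^{n})/(1-a)$, with $[n]=n$ if $a=1$. For $n\geq-1$ define
\begin{equation}
\begin{aligned}
U_{n}(z)&=\sigma^{n}\big([n+1]\,\varphi_{a}(q^{n+1}z)
-\theta_{a}(q^{n+1}z)\big),\\
V_{n}(z)&=\sigma^{n}\big(\theta_{a}(q^{n+1}z)
-[n]\,\varphi_{a}(q^{n+1}z)\big).
\end{aligned}
\label{eq:UV}
\end{equation}

\begin{lemma}\label{lem:UV}
For every $z\in\mathbb{C}$, the sequences $U(z)$ and $V(z)$ are solutions at
$z$. One has $U(0)=P(0)$ and $V(0)=Q(0)$, and these two sequences are square
summable. Moreover, as $n\to\infty$,
\begin{equation}
U_{n}(z)-U_{n}(0)=O(q^{n}),\qquad V_{n}(z)-V_{n}(0)=O(q^{n}).
\label{eq:close}
\end{equation}
\end{lemma}

\begin{proof}
The Taylor coefficients $c_{k}$ of $\varphi_{a}$ satisfy
$(1-q^{k})(1-aq^{k})c_{k}=-q^{k-1}c_{k-1}$ for $k\geq1$. This is the first of
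the equations
\begin{align*}
\varphi_{a}(z)+a\varphi_{a}(q^{2}z)&=(1+a-z)\,\varphi_{a}(qz),\\
a\psi_{a}(z)+\psi_{a}(q^{2}z)&=(1+a-z)\,\psi_{a}(qz),
\end{align*}
and the second follows on replacing $(a,z)$ by $(1/a,z/a)$. With $q^{n}z$ in
place of $z$, they say that $a^{n}\varphi_{a}(q^{n+1}z)$ and
$\psi_{a}(q^{n+1}z)$ solve (\ref{eq:rec_y}). For $a\neq1$, so do their linear
combinations
\[
\frac{U_{n}(z)}{\sigma^{n}}
=\frac{\psi_{a}(q^{n+1}z)-a^{n+1}\varphi_{a}(q^{n+1}z)}{1-a},\quad
\frac{V_{n}(z)}{\sigma^{n}}
=\frac{a^{n}\varphi_{a}(q^{n+1}z)-\psi_{a}(q^{n+1}z)}{1-a}.
\]
For fixed $n$ and $z$, the three terms of (\ref{eq:rec_y}) are continuous in
$a$, so the equation holds for $a=1$ as well.

Next, $U_{n}(0)=\sigma^{n}[n+1]$ and $V_{n}(0)=-\sigma^{n}[n]$. Since
$[-1]=-1/a$, these sequences have the initial values (\ref{eq:init}), and so
they equal $P(0)$ and $Q(0)$. The numbers $\sigma^{n}$, $\sigma^{n}[n]$ and
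$\sigma^{n}[n+1]$ are $O(nr^{n})$, where
$r=\max(\sqrt{q/a},\sqrt{qa}\,)<1$. This gives square summability. It also
gives (\ref{eq:close}), because $\varphi_{a}(q^{n+1}z)-1$ and
$\theta_{a}(q^{n+1}z)$ are $O(q^{n})$.
\end{proof}

\subsection{The indeterminate case}

We recall the standard setting. If $P(0)$ and $Q(0)$ are square summable, as
they are here, then the moment problem is indeterminate and $P(z)$, $Q(z)$ are
square summable for every $z\in\mathbb{C}$ \cite[Theorem~6.16]{Schmudgen}. The
Nevanlinna functions are defined by
\begin{equation}
\begin{aligned}
A(z)&=z\sum_{n=0}^{\infty}Q_{n}(0)Q_{n}(z), &\quad
B(z)&=-1+z\sum_{n=0}^{\infty}Q_{n}(0)P_{n}(z),\\
C(z)&=1+z\sum_{n=0}^{\infty}P_{n}(0)Q_{n}(z), &
D(z)&=z\sum_{n=0}^{\infty}P_{n}(0)P_{n}(z).
\end{aligned}
\label{eq:def}
\end{equation}
From this theory our proof uses only that $P_{n}(z)$ and $Q_{n}(z)$ tend to
zero. Remark~\ref{rem:direct} derives this fact directly from
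Lemma~\ref{lem:UV}.

\subsection{The explicit formulas}

Formulas (\ref{eq:generic}) and (\ref{eq:one}) below constitute Theorem~3 of
\cite{SS}.

\begin{theorem}\label{thm:main}
For all $a\in(q,q^{-1})$ and $z\in\mathbb{C}$,
\begin{equation}
\begin{aligned}
A(z)&=\theta_{a}(qz), &\quad B(z)&=-\varphi_{a}(z)-a\theta_{a}(z),\\
C(z)&=\varphi_{a}(qz)-\theta_{a}(qz), & D(z)&=a\theta_{a}(z).
\end{aligned}
\label{eq:uniform}
\end{equation}
That is, for $a\neq1$,
\begin{equation}
\begin{aligned}
A(z)&=\frac{\varphi_{a}(qz)-\psi_{a}(qz)}{1-a}, &\quad
B(z)&=\frac{a\psi_{a}(z)-\varphi_{a}(z)}{1-a},\\
C(z)&=\frac{\psi_{a}(qz)-a\varphi_{a}(qz)}{1-a}, &
D(z)&=\frac{a\big(\varphi_{a}(z)-\psi_{a}(z)\big)}{1-a},
\end{aligned}
\label{eq:generic}
\end{equation}
and, for $a=1$,
\begin{equation}
\begin{aligned}
A(z)&=-2q\chi_{1}(qz)-z\frac{\partial}{\partial z}\varphi_{1}(qz), &\quad
B(z)&=2q\chi_{1}(z)
+z^{2}\frac{\partial}{\partial z}\frac{\varphi_{1}(z)}{z},\\
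C(z)&=2q\chi_{1}(qz)+\frac{\partial}{\partial z}\big(z\varphi_{1}(qz)\big), &
D(z)&=-2q\chi_{1}(z)-z\frac{\partial}{\partial z}\varphi_{1}(z).
\end{aligned}
\label{eq:one}
\end{equation}
\end{theorem}

\begin{proof}
Let $f$ be $U$ or $V$, and let $v$ be $P(z)$ or $Q(z)$. Then
\begin{equation}
\begin{aligned}
W_{-1}(f(0),v)+z\sum_{n=0}^{\infty}f_{n}(0)v_{n}
&=\lim_{n\to\infty}W_{n}(f(0),v)\\
&=\lim_{n\to\infty}W_{n}(f(z),v)=W_{-1}(f(z),v).
\end{aligned}
\label{eq:main}
\end{equation}
The first equality is the sum of the identities (\ref{eq:green}). The second
follows from (\ref{eq:small}) and (\ref{eq:close}), since $v_{n}\to0$. The
third holds because $f(z)$ and $v$ are both solutions at $z$.

By (\ref{eq:init}), every sequence $u$ satisfies $W_{-1}(u,Q(z))=u_{0}$ and
$W_{-1}(u,P(z))=\alpha_{-1}u_{-1}$. As $U(0)=P(0)$ and $V(0)=Q(0)$, the four
left-hand sides of (\ref{eq:main}) are exactly the four expressions
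(\ref{eq:def}). Hence
\begin{equation}
\begin{pmatrix}A(z)&B(z)\\ C(z)&D(z)\end{pmatrix}
=\begin{pmatrix}V_{0}(z)&\alpha_{-1}V_{-1}(z)\\
U_{0}(z)&\alpha_{-1}U_{-1}(z)\end{pmatrix}.
\label{eq:matrix}
\end{equation}
In view of (\ref{eq:UV}), $\alpha_{-1}/\sigma=-a$ and $[-1]=-1/a$, this is
(\ref{eq:uniform}). Inserting (\ref{eq:theta}) gives (\ref{eq:generic}) and
(\ref{eq:one}).
\end{proof}

\begin{remark}\label{rem:direct}
Here is a direct proof that $P_{n}(z)$ and $Q_{n}(z)$ tend to zero. By
Lemma~\ref{lem:UV}, $U(z)$ and $V(z)$ are square summable. Applying
(\ref{eq:small}) and (\ref{eq:close}) to one argument at a time, we find that
their constant Wronskian equals
\[
\lim_{n\to\infty}W_{n}(U(z),V(z))=\lim_{n\to\infty}W_{n}(P(0),Q(0))
=W_{-1}(P(0),Q(0))=1.
\]
So $U(z)$ and $V(z)$ span the solutions at $z$, and every solution is square
summable. Thus the convergence of (\ref{eq:def}) and Theorem~\ref{thm:main}
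depend on no outside result. By (\ref{eq:matrix}), the value $1$ of this
Wronskian is the familiar relation $AD-BC=1$.
\end{remark}

Nevanlinna's theorem \cite{Akhiezer} states that the formula
$\int(z-x)^{-1}\mathrm{d}\mu(x)=(A\omega-C)/(B\omega-D)$, for
$\operatorname{Im}z>0$, sets up a bijection between the measures $\mu$ for
which the $P_{n}$ are orthonormal and the elements
$\omega\in\mathcal{P}\cup\{\infty\}$. Here $\mathcal{P}$ is the set of
holomorphic functions on the upper half-plane with
$\operatorname{Im}\omega\geq0$. Substituting (\ref{eq:uniform}) yields the
parametrization of \cite{SS} in a form that needs no distinction of cases.

\begin{corollary}
For every $a\in(q,q^{-1})$, the measures for which the $q$-Lommel polynomials
$P_{n}$ are orthonormal are the measures $\mu_{\omega}$,
$\omega\in\mathcal{P}\cup\{\infty\}$, determined by
\[
\int_{\mathbb{R}}\frac{\mathrm{d}\mu_{\omega}(x)}{z-x}
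=\frac{\varphi_{a}(qz)-\big(1+\omega(z)\big)\theta_{a}(qz)}
{\omega(z)\varphi_{a}(z)+a\big(1+\omega(z)\big)\theta_{a}(z)},
\qquad\operatorname{Im}z>0.
\]
\end{corollary}

\end{document}
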